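\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{prp}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
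\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[K3 surfaces over prime fields]{K3 surfaces of every height and Picard number over every prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pair consisting of a height and a Picard number that is allowed by Artin's inequality and the Tate conjecture is attained by a K3 surface over $\F_p$, for every prime $p$. We also show that smooth quartic surfaces over $\F_p$ attain every height, and that, for $p$ odd, supersingular K3 surfaces over $\F_p$ attain every Artin invariant. The surfaces of finite height are reductions of K3 surfaces with complex multiplication, attached to explicit Weil polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a K3 surface over a finite field of characteristic $p$. Its basic geometric invariants are the Picard number $\rho$ of $X_{\Fb}$ and the height $h\in\{1,\ldots,10,\infty\}$ of its formal Brauer group. If $h$ is finite, then $\rho\leq 22-2h$ \cite{artin:ss,artin-mazur}, and $\rho$ is even by the Tate conjecture \cite{mp:tate,iik}. If $h=\infty$, then $\rho=22$, and the Picard lattice has discriminant $-p^{2\sigma}$, where $\sigma\in\{1,\ldots,10\}$ is the \defnword{Artin invariant}. We are concerned with which of these values occur over a \emph{given} finite field. The hardest case is that of the prime field, and there we prove:

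\begin{thm*}
Let $p$ be any prime.
\begin{enumerate}
\item Let $h\geq 1$ be an integer, and let $\rho$ be an even integer with $2\leq\rho\leq 22-2h$. Then there is a K3 surface over $\F_p$ of height $h$ and geometric Picard number $\rho$, all of whose geometric line bundles are defined over $\F_p$.
\item For every $h\in\{1,\ldots,10,\infty\}$, there is a smooth quartic surface in $\PP^3_{\F_p}$ of height $h$.
\item If $p$ is odd, then, for every $\sigma\in\{1,\ldots,10\}$, there is a supersingular K3 surface over $\F_p$ with Artin invariant $\sigma$.
\end{enumerate}
\end{thm*}

Earlier results are of two kinds. Assuming a strong form of semi-stable reduction, Taelman \cite{taelman} constructed K3 surfaces with a given $L$-function after an extension of the ground field. Ito \cite{ito} removed the assumption for $p\geq 7$ and in many cases for $p=5$, and deduced that, for $p\geq 5$, each pair $(h,\rho)$ in (1) occurs over \emph{some} finite field of characteristic $p$. These arguments give no bound on the field. Finer results are available for ordinary surfaces \cite{taelman:ord,brandhorst-takada} and for Artin invariant $1$ \cite{schutt}.

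Over the prime field itself, the existence of all heights has been established one prime at a time, by computing with quartics. This was done by Kedlaya and Sutherland \cite{ks} for $p=2$, by Kawakami, Takamatsu and Yoshikawa \cite{kty} for $p=3$, and by Batubara, Garzella and Pan \cite{bgp} for $p=5,7$. Our contribution to (2) is the case $p\geq 11$, and for the four smaller primes we quote these papers. Assertions (1) and (3) do not depend on them. Note that the Lang--Weil estimates do not settle the question even for large $p$: the height strata are cut out by sections of the $(p^i-1)$-th powers of the Hodge bundle \cite{vdgk}, so their degrees grow with $p$.

Like Taelman and Ito, we reduce a complex K3 surface with complex multiplication. The point is to choose it so that a lift of Frobenius, and not merely a power of such a lift, carries it to an isomorphic surface. We start from an algebraic number $\gamma$, which is to be an eigenvalue of Frobenius, and construct a lattice $T\subset\Q(\gamma)$ such that the id\`ele describing the action of Frobenius preserves $T$ and is trivial on $T^\vee/T$. This id\`ele then acts on any self-dual lattice containing $T$ primitively. If that lattice is the K3 lattice, the main theorem of complex multiplication and the Torelli theorem convert the action into a descent datum.

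For this to work, the minimal polynomial of $\gamma$ must have the right Newton polygon, and its values at $\pm1$ must lie in suitable square classes. Section~\ref{sec:poly} supplies such polynomials for all $p$, $h$ and $\rho$, and Section~\ref{sec:lattice} supplies the lattices. In Section~\ref{sec:reduction} we prove a criterion for good reduction of elliptic K3 surfaces that, unlike those in \cite{matsumoto,ito}, is valid for $p=2,3$. The three parts of the theorem are proved in the last three sections. In the supersingular case the place of $\gamma$ is taken by a Coxeter element. We do not obtain equations for our surfaces, and we do not treat Artin invariants in characteristic $2$.

\subsection*{Notational conventions}
The prime $p$ is fixed. Heights and Artin invariants are computed over $\Fb$. For an even lattice $L$, we write $L^\vee$ for its dual, $\widehat{L}$ for $L\otimes\widehat{\Z}$, and $q_L$ for the quadratic form on $L^\vee/L$. The lattice $L(n)$ is $L$ with its form multiplied by $n$. The hyperbolic plane is $U$, and root lattices are negative definite. Finite quadratic forms are non-degenerate. A K3 surface over a $p$-adic field has \defnword{potentially good reduction} if, over a finite extension, it is the generic fiber of a smooth proper algebraic space over the ring of integers.

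\section{Weil polynomials}\label{sec:poly}

\subsection{}
For $Q\in\Z[y]$, set $Q\ev{x}=Q(x+x^{-1})$. For $j\geq 0$, define $a_j,b_j,c_j\in\Z[y]$ by
\[
 c_j\ev{x}=x^j+x^{-j},\qquad a_j=2-c_j,\qquad b_j\ev{x}=\frac{x^{2j+1}+1}{x^j(x+1)}.
\]
For $x=e^{i\theta}$, we have $a_j\ev{x}=|x^j-1|^2$ and $b_j\ev{x}=\cos\bigl((j+\frac12)\theta\bigr)/\cos(\theta/2)$. Also, $b_j$ is monic of degree $j$, with $b_j(2)=1$ and $b_j(-2)=(-1)^j(2j+1)$.

\begin{defn}\label{poly:defn}
Let $1\leq h\leq m$, and set $k=m-h$. A polynomial $Q\in\Z[y]$ has \defnword{type} $(m,h)$ if:
\begin{enumerate}
\item[(a)] $Q$ has degree $m$ and leading coefficient $p$, and its reduction modulo $p$ is non-zero of degree $k$;
\item[(b)] $Q$ has $m$ distinct roots in the interval $(-2,2)$;
\item[(c)] $Q\ev{\zeta}\neq 0$ for every root of unity $\zeta$.
\end{enumerate}
In this case, $Q(2)$ and $D=(-1)^mQ(-2)$ are positive. We call $Q$ \defnword{admissible} if, in addition:
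\begin{enumerate}
\item[(d)] $Q(2)$ is a square, and, if $D$ is also a square, then $m\equiv 2\pmod 4$;
\item[(e)] either $Q(2)$ is odd, or else $p=2$, $k=1$ and $D$ is a square.
\end{enumerate}
\end{defn}

If $Q(2)$ is an odd square, then $D\equiv(-1)^m\pmod 4$. So a polynomial of type $(m,h)$ with $Q(2)=1$ is admissible, unless $4\mid m$ and $D$ is a square.

\subsection{}\label{poly:signs}
We will check (b) by counting changes of sign. In particular, a polynomial $Q=R-pa_m$ of degree $m$ satisfies (b) as soon as
\[
 R\ev{x}>0\ \text{ whenever }x^m=1,\qquad R\ev{x}<4p\ \text{ whenever }x^m=-1.
\]
For (c), we note that, if $Q\ev{\zeta}=0$, then the same holds for all conjugates of $\zeta$. Suppose that $m$ is even and $\zeta^m\neq1$. If $\zeta^m$ has even order, then $-\zeta$ is a conjugate of $\zeta$. If $\zeta^m$ has odd order, then $a_m\ev{\zeta'}\geq 3$ for some conjugate $\zeta'$ of $\zeta$.

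\begin{lem}\label{poly:families}
Let $0\leq k<m$. Each of the following polynomials has type $(m,m-k)$ and satisfies $Q(2)=1$.
\begin{enumerate}
\item[(A)] $Q=pb_m-(p-1)b_k$, when $\gcd(2k+1,2m+1)=1$. Here
\[
 D=p(2m+1)-(-1)^{m-k}(p-1)(2k+1).
\]
\item[(B)] $Q=1+a_k-pa_m$, in two cases: $m\in\{4,8\}$ and $k$ is odd, when $D=5$; or $m=7$, $k\in\{1,2,4\}$ and $(p,k)\neq(2,1)$.
\item[(C)] $Q=1+a_j+a_k-pa_m$, for $p$ odd, in two cases: $m\in\{4,8\}$ and $k>0$ is even, when $D=5$; or $m=10$ and $k$ is odd, when $D=9$. Here $j=3$ if $k\in\{5,7\}$, and $j=1$ otherwise.
\item[(D)] $Q=1+p(c_m-c_{m-1})$, for $p$ odd, $m\in\{4,8\}$ and $k=0$. Here $D=4p+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (a) and the values at $\pm2$ can be read off from the formulas. In checking (c), we suppose that $Q\ev{\zeta}=0$ and derive a contradiction.

(A) At $y=2\cos\bigl(2\pi r/(2m+1)\bigr)$, for $0\leq r\leq m$, the sign of $Q$ is $(-1)^r$. This gives (b), so that $\zeta\neq-1$. We have
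\[
 p(\zeta^{2m+1}+1)=(p-1)\zeta^{m-k}(\zeta^{2k+1}+1).
\]
Thus $(\zeta^{2k+1}+1)/p$ is an algebraic integer whose conjugates have absolute value at most $2/p$. If it vanishes, then $\zeta^{2k+1}=\zeta^{2m+1}=-1$, which forces $\zeta=-1$. Otherwise, $p=2$ and $\zeta^{2k+1}=1$. The equation then says that $\zeta^{m-k}$ has order $6$, although $\zeta$ has odd order.

(B) Since $1\leq 1+a_k\leq 5$ on $[-2,2]$, (b) follows from (\ref{poly:signs}). With $\eta=\zeta^k$, the element $\eta^2-3\eta+1$ is divisible by $p$ in $\Z[\eta]$. So $1,\eta,\eta^2$ are not part of a basis of this ring, and $a_k\ev{\zeta}\in\{0,1,2,3,4\}$. Solving $1+a_k\ev{\zeta}=pa_m\ev{\zeta}$, we find that the triple consisting of $p$ and the orders of $\zeta^k$ and $\zeta^m$ is one of
\[
 (2;6,6),\qquad(2;3,4),\qquad(3;4,6),\qquad(5;2,6).
\]
Suppose that $4\mid m$ and $k$ is odd. As $\zeta^m$ has even order, the order of $\zeta^k$ is divisible by $8$, which is impossible. If $m=7$ and $k\in\{1,2,4\}$, the two orders have the same $3$-part. This leaves the first triple, which requires $k=1$.

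(C) Again (b) follows from (\ref{poly:signs}), since $1\leq 1+a_j+a_k\leq 9$. Clearly $\zeta^m\neq 1$. If $\zeta^m$ has odd order, we may assume that $pa_m\ev{\zeta}\geq 9$. Then $\zeta^j=\zeta^k=-1$, and, as $j$ and $k$ are coprime, we get $\zeta^2=1$ and $\zeta^m=1$. So $\zeta^m$ has even order, and $Q\ev{-\zeta}=0$.

If $k$ is even, then $Q(y)-Q(-y)=-2y$, so that $\zeta^2=-1$ and again $\zeta^m=1$. If $k$ is odd, then $Q(y)+Q(-y)=10-2pa_{10}$. Hence $p=5$, $\zeta^{10}$ has order $6$, and
\[
 0=(c_j+c_k)\ev{\zeta}=\zeta^{-k}(\zeta^{k+j}+1)(\zeta^{k-j}+1).
\]
Since the order of $\zeta$ is divisible by $3$, one of $k\pm j$ must be a non-zero multiple of $3$. Our choice of $j$ excludes this.

(D) We have $Q(2\cos\theta)=1-4p\sin(\theta/2)\sin\bigl((m-\frac12)\theta\bigr)$, and $12\sin(\pi/30)>1$. So $Q$ is positive at $\theta=0$, and has sign $(-1)^r$ at $\theta=(2r-1)\pi/(2m-1)$, for $1\leq r\leq m$. This gives (b), and (c) holds because $Q\equiv1\pmod p$.
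\end{proof}

Seven further polynomials are needed when $p=2$.

\begin{lem}\label{poly:two}
Let $p=2$. Each polynomial in the following table is admissible of type $(m,m-k)$.
\[
\begin{array}{cc|l|cc}
m&k&Q&Q(2)&D\\ \hline
7&1&1-a_1+2a_3-2a_7&1&3\\
8&4&1+a_1+a_4-2a_8&1&5\\
10&3&1-a_1+a_2+a_3-2a_{10}&1&1\\
10&5&1+a_1+a_5-2a_{10}&1&9\\
10&7&1-a_3+a_7-2a_{10}&1&1\\
10&9&1-a_1+a_9-2a_{10}&1&1\\
10&1&2(y+1)(y^2-3)c_7+y+2&16&4
\end{array}
\]
\end{lem}
\begin{proof}
Only (b) and (c) need comment. The first six polynomials have the form $R-2a_m$, and evaluating $R$ at the $2m$-th roots of unity shows that the inequalities of (\ref{poly:signs}) hold. The last one alternates in sign at $y=2\cos\theta$, for
\[
 \theta=0^\circ,20^\circ,30^\circ,50^\circ,90^\circ,100^\circ,120^\circ,130^\circ,150^\circ,160^\circ,180^\circ.
\]

Suppose that $Q\ev{\zeta}=0$, with $\zeta$ of order $n$. The minimal polynomial $\psi$ of $\zeta+\zeta^{-1}$ is monic and divides $Q$ in $\Z[y]$. Reducing modulo $2$ gives $\deg\psi\leq k$. If $k=1$, it suffices to observe that $Q$ does not vanish at $0$ or $\pm1$.

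For $k=3,4,5$, the reductions of $Q$ are $y^3+y^2+1$, $y^4+y+1$ and $y^5+y^3+1$. These are irreducible, so $\deg\psi=k$ and $\psi\equiv Q\pmod 2$. If $k=3$, then $n\in\{7,9,14,18\}$ and $\psi(2)\psi(-2)$ is divisible by $3$ or $7$. If $k=5$, then $n\in\{11,22\}$ and $\psi(2)\psi(-2)$ is divisible by $11$. Both contradict the values in the table. If $k=4$, then either $n\in\{16,20,24\}$ and $\psi$ is even, or $n\in\{15,30\}$ and $\psi\equiv y^4+y^3+1\pmod 2$. Neither is possible.

For $k=7,9$, we have $R\leq5$ on $[-2,2]$, and $\zeta^{10}\neq1$. So $\zeta^{10}$ cannot have odd order, by (\ref{poly:signs}). Nor can it have even order, since $Q(y)+Q(-y)=2-4a_{10}$ does not vanish at any algebraic integer.
\end{proof}

\begin{prp}\label{poly:prp}
\mbox{}
\begin{enumerate}
\item For $1\leq h\leq m\leq10$, there is an admissible polynomial of type $(m,h)$. If $m=10$, it can be chosen so that $D$ is a square.
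\item For $p\geq11$ and $1\leq h\leq10$, there is an admissible polynomial of type $(10,h)$ with $D=9$.
\end{enumerate}
\end{prp}
\begin{proof}
We go through the values of $m$, using (\ref{poly:families}) and (\ref{poly:two}).
\begin{itemize}
\item For $m\in\{1,2,3,5,6,9\}$, the number $2m+1$ is prime, and (A) applies.
\item For $m=7$, use (A) if $k\in\{0,3,5,6\}$, the table if $(p,k)=(2,1)$, and (B) otherwise.
\item For $m\in\{4,8\}$, we need $D$ to be a non-square. If $k$ is odd, use (B). If $k$ is even and $p$ is odd, use (C) or (D), noting that $4p+1$ is a square only for $p=2$. If $k$ is even and $p=2$, then (A) gives $D=17,13$ for $m=4$, and $D=33,29,21$ for $m=8$ and $k=0,2,6$. The case $(m,k)=(8,4)$ is in the table.
\item For $m=10$ and $k$ even, take $\widetilde{Q}(y^2-2)$, where $\widetilde{Q}$ is the polynomial (A) of type $(5,h/2)$. It has type $(10,h)$ and takes the value $1$ at $\pm2$. For $k$ odd, use (C) or the table.
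\end{itemize}

For (2), take $Q=R-pa_{10}$ with $R=5+2(-1)^kc_k$. Then $1\leq R\leq9$ on $[-2,2]$, which gives (b). It also gives (c), since $R\ev{\zeta}/p$ has all of its conjugates in $(0,1)$ and so is not an algebraic integer. Finally, $Q(2)\in\{1,9\}$ and $D=9$.
\end{proof}

\section{Lattices}\label{sec:lattice}

\subsection{}\label{lattice:nikulin}
We recall three facts from \cite[\S\S~1.3--1.6 and 1.10.2]{nikulin}.
\begin{enumerate}
\item A finite quadratic form $q$ has a signature $\sign q\in\Z/8\Z$, and $\sign q_L\equiv r-s$ for an even lattice $L$ of signature $(r,s)$. Conversely, if $\sign q\equiv r-s$, and if the underlying group of $q$ is generated by fewer than $r+s$ elements, then $q\simeq q_L$ for an even lattice $L$ of signature $(r,s)$.
\item Even over-lattices of $L$ correspond to isotropic sub-groups $I\subset L^\vee/L$, and the over-lattice attached to $I$ has discriminant group $I^\perp/I$. In particular, if $q_N\simeq-q_T$, then $N$ and $T$ are each other's orthogonal complements in an even self-dual lattice $\Lambda$.
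\item In this last situation, if an isometry $g$ of $\widehat{T}$ is trivial on $T^\vee/T$, then $g\oplus1$ preserves $\widehat{\Lambda}$; cf.~also \cite[Lemma 2.6]{mp:spin}.
\end{enumerate}

\subsection{}\label{lattice:field}
Fix an admissible polynomial $Q$ of type $(m,h)$. Its leading coefficient is prime, so a non-trivial factorization in $\Z[y]$ would have a monic factor. By Kronecker's theorem, this is incompatible with (b) and (c). Therefore $F=\Q[y]/(Q)$ is a totally real field. Let $t\in F$ be the class of $y$, and let $E=F(\gamma)$, where
\[
 \gamma+\gamma^{-1}=-t.
\]
Then $E=\Q(\gamma)$ is a CM field of degree $2m$, and $\overline{\gamma}=\gamma^{-1}$.

By (a) and Hensel's lemma, $Q=Q_0Q_1$ in $\Z_p[y]$. Here $Q_0$ is monic of degree $k$, while $Q_1$ has degree $h$, has leading coefficient $p$, and is a non-zero constant modulo $p$. The reciprocal of $Q_1$ is an Eisenstein polynomial. So $Q_1$ defines a place $\mathfrak{q}$ of $F$ that is totally ramified of degree $h$ over $\Q_p$, with uniformizer $t^{-1}$. It splits in $E$ into two places $\mathfrak{p}$ and $\overline{\mathfrak{p}}$, with uniformizers $\gamma$ and $\gamma^{-1}$ respectively, and with residue field $\F_p$. At all other finite places, $\gamma$ is a unit.

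Let $\varepsilon$ be the finite id\`ele of $E$ that equals $1$ at $\mathfrak{p}$ and $\overline{\mathfrak{p}}$, and equals $\gamma$ everywhere else. For $\lambda\in F^\times$, consider the form
\[
 (u,v)_\lambda=\Tr_{E/\Q}\bigl(\lambda u\overline{v}/Q'(t)\bigr)
\]
on $E$. Since $\varepsilon\overline{\varepsilon}=1$, multiplication by $\varepsilon$ is an isometry for it. The construction that follows is modeled on the one used for monic polynomials in \cite{gross-mcmullen}.

\begin{prp}\label{lattice:prp}
There exist $\lambda\in F^\times$ and an even lattice $T\subset\bigl(E,(\cdot,\cdot)_\lambda\bigr)$ of signature $(2,2m-2)$ such that:
\begin{enumerate}
\item $\varepsilon$ preserves $\widehat{T}$ and acts trivially on $T^\vee/T$;
\item $T^\vee/T$ is cyclic, and its order is the square-free part of $D$.
\end{enumerate}
If $D=9$, then, in place of {\rm(2)}, we can require $q_T$ to be any given quadratic form on $\Z/9\Z$.
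\end{prp}
\begin{proof}
We first construct local lattices $L_\ell$ for $\lambda=1$. For $\ell\neq p$, set $A_\ell=\Z_\ell[t]$ and $L_\ell=A_\ell[\gamma]$. By Euler's formula, $\Tr_{F/\Q}(ab/Q'(t))$ is a perfect pairing on $A_\ell$. Hence $L_\ell$ is even, $L_\ell^\vee=(\gamma-\gamma^{-1})^{-1}L_\ell$, and
\[
 L_\ell^\vee/L_\ell\simeq A_\ell[\gamma]/(\gamma^2-1).
\]
For $\ell=p$, set $A_p=\Z_p[y]/(Q_0)$, so that
\[
 E\otimes\Q_p=(E_{\mathfrak{p}}\times E_{\overline{\mathfrak{p}}})\times A_p[\gamma][p^{-1}].
\]
The sub-spaces $E_{\mathfrak{p}}$ and $E_{\overline{\mathfrak{p}}}$ are isotropic and dual to each other. Let $L_p$ be the sum of a lattice in the first, its dual in the second, and $A_p[\gamma]$. As $Q_1$ is a unit in $A_p$, the same description of the discriminant group applies.

Thus $L_\ell$ is stable under $\varepsilon$ for every $\ell$. If $\ell$ is odd, we have an orthogonal decomposition
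\begin{equation}\label{lattice:eqn}
 L_\ell^\vee/L_\ell\simeq\Z_\ell/Q(2)\Z_\ell\ \oplus\ \Z_\ell/D\Z_\ell,
\end{equation}
and $\varepsilon$ acts by $-1$ on the first summand and by $+1$ on the second. If $Q(2)$ is odd, then so is $D$, and $L_2$ is self-dual.

If $Q(2)$ is even, we change the definition of $L_2$. By (e), we have $p=2$ and $Q_0=y-t_0$, and $Q(2)Q(-2)$ is a square. Since $\mathfrak{q}$ splits in $E$, the number $Q_1(2)Q_1(-2)=p^2\Nm_{F_{\mathfrak{q}}/\Q_p}(t^2-4)$ is a square in $\Q_2$. Therefore so is $t_0^2-4=Q_0(2)Q_0(-2)$. It follows that $A_2[\gamma][2^{-1}]$ is a sum of two isotropic lines, on which $\gamma$ acts by units. We replace $A_2[\gamma]$ by the sum of dual lattices in these lines. So in all cases $L_2$ is even, self-dual and stable under $\varepsilon$.

For $\ell$ odd, a quadratic form on $\Z/\ell^e\Z$ vanishes on the sub-group of order $\ell^{\lfloor e/2\rfloor}$. Apply this to both summands of (\ref{lattice:eqn}), and let $L'_\ell$ be the resulting over-lattice. Set $L'_2=L_2$. Since $Q(2)$ is a square, the lattices $L'_\ell$ have the local versions of properties (1) and (2). They keep these properties if the form is multiplied by an element of $\Z_\ell^\times$.

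Next, we define an id\`ele $\mu$ of $F$. The element $Q'(t)$ is positive at exactly $\lceil m/2\rceil$ real places. Let $\mu$ be $-1$ at all but one of these, and $1$ at the remaining real places. If $D$ is a square, let $\mu$ be $1$ at all finite places. By (d), $\lceil m/2\rceil-1$ is then even, so the quadratic character of $E/F$ is trivial on $\mu$.

If $D$ is not a square, then it is odd, and some prime $\ell_0$ divides it to an odd power. Let $\mu$ be a constant $c\in\Z_{\ell_0}^\times$ at the places above $\ell_0$, and $1$ at the other finite places. The contribution of the finite places to the quadratic character is the product of Hilbert symbols
\[
 \prod_{w\mid\ell_0}(c,t^2-4)_w=\bigl(c,Q(2)Q(-2)\bigr)_{\ell_0}=\Bigl(\frac{c}{\ell_0}\Bigr).
\]
So we can choose $c$ such that the character is again trivial on $\mu$.

By class field theory, $\mu=\lambda e\overline{e}$ for some $\lambda\in F^\times$ and some id\`ele $e$ of $E$. Then $\lambda/Q'(t)$ is positive at exactly one real place, so that $(\cdot,\cdot)_\lambda$ has signature $(2,2m-2)$. Multiplication by $e$ commutes with $\varepsilon$ and carries $(\cdot,\cdot)_\mu$ to $(\cdot,\cdot)_\lambda$. We take $T$ to be the lattice with $T\otimes\Z_\ell=eL'_\ell$ for all $\ell$.

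For the last assertion, we form $L'_3$ using only the first summand of (\ref{lattice:eqn}), and we let $\mu$ be a constant $c\in\Z_3^\times$ above $3$. This does not affect the quadratic character, because $Q(2)Q(-2)$ is a square. As $c$ varies, we obtain all quadratic forms on $\Z/9\Z$.
\end{proof}

\section{Good reduction of elliptic K3 surfaces}\label{sec:reduction}

\subsection{}
A \defnword{Weierstrass curve} over a scheme is a flat proper family of geometrically integral curves of arithmetic genus $1$, together with a section through the smooth locus. Equivalently, it is given locally on the base by a Weierstrass equation.

\begin{lem}\label{red:purity}
Let $B$ be a regular scheme of dimension $2$, and let $B^\circ\subset B$ be the complement of finitely many closed points of co-dimension $2$. Then every Weierstrass curve over $B^\circ$ extends to one over $B$.
\end{lem}
\begin{proof}
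We can assume that $B=\Spec R$ with $R$ local, and that $B^\circ$ is the punctured spectrum. Then $H^0(B^\circ,\OO)=R$, and every vector bundle on $B^\circ$ is free. Let $o$ be the section. The linear system $|3o|$ embeds the curve in $\PP^2_{B^\circ}$ as the zero locus of a cubic form $G$ with coefficients in $R$. The section is given by a vector $z\in R^3$, and the inflectional tangent along it by a vector $z'\in R^3$. Both vanish nowhere on $B^\circ$, and $z\cdot z'=0$.

Since $o$ lies in the smooth locus, the gradient $\nabla G(z)$ is a nowhere vanishing multiple of $z'$. The line defined by $z'$ is spanned by the cross products $z'\times v$, for $v\in R^3$. The rule $z'\times v\mapsto z\cdot v$ is a nowhere vanishing linear form on this line, which cuts out $o$, and the restriction of $G$ to the line cuts out $3o$. So there are $u_1,u_2\in R^\times$ with
\[
 \nabla G(z)=u_1z',\qquad G(z'\times v)=u_2(z\cdot v)^3\quad\text{for all $v\in R^3$}.
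\]
Let $n$ (resp.\ $n'$) be the least order of vanishing at the closed point of a coordinate of $z$ (resp.\ $z'$). The first equation gives $n'\geq2n$, and the second gives $3n\geq3n'$. Hence $n=n'=0$. We can therefore choose coordinates over $R$ in which $z=(0,1,0)$ and $z'=(0,0,1)$. The two equations then say that $G$ is in Weierstrass form, up to rescaling by units.
\end{proof}

\begin{thm}\label{red:thm}
Let $K/\Q_p$ be a finite extension, and let $X$ be a K3 surface over $K$ with an elliptic fibration $X\to\PP^1_K$ that has a section. Let $\ell\neq p$, and let $\phi\in\Gal(\Kb/K)$ induce a positive power of the geometric Frobenius on $\Fb$. Suppose that $\phi$ has an eigenvalue $\alpha$ on $H^2(X_{\Kb},\Q_\ell(1))$ that is algebraic, has all of its conjugates on the unit circle, and is not an algebraic integer. Then $X$ has potentially good reduction.
\end{thm}
\begin{proof}
We are free to enlarge $K$ and to replace $\phi$ by a power. By \cite[6.5]{dejong}, we can assume that there is a projective strictly semi-stable scheme $\mathscr{Y}$ over $\OO_K$, whose generic fiber $Y$ is geometrically irreducible and admits an alteration $\pi:Y\to X$. Let $Y_0$ be the geometric special fiber.

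\emph{Step 1: A component carrying a transcendental class.} The co-kernel of
\[
 H^2(Y_0,\Q_\ell(1))=H^2(\mathscr{Y}_{\OO_{\Kb}},\Q_\ell(1))\to H^2(Y_{\Kb},\Q_\ell(1))
\]
is filtered by sub-quotients of the groups $H^{2-j}(Y_0,R^j\Psi\Q_\ell(1))$ with $j\geq1$. The sheaf of nearby cycles $R^j\Psi\Q_\ell(j)$ has a finite resolution by constant sheaves on intersections of components of $Y_0$ \cite[\S~1]{saito}. These intersections are smooth and projective, so the eigenvalues of $\phi$ on the co-kernel are algebraic integers; cf.~\cite{esnault} for this type of argument. Moreover, by the Mayer--Vietoris sequence, the classes in $H^2(Y_0,\Q_\ell(1))$ that vanish on every component have negative weights.

Let $f$ be the minimal polynomial of $\alpha$ over $\Q$, and choose a non-zero class $\xi\in H^2(X_{\Kb},\Q_\ell(1))$ killed by $f(\phi)$. By the previous paragraph, the non-zero class $\pi^*\xi$ comes from a class on $Y_0$ that is killed by a power of $f(\phi)$, and this class has non-zero restriction $\xi_1$ to some component $Y_1$. Since $\alpha$ is not a root of unity, $\xi_1$ has non-zero image in
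\[
 H^2(Y_1,\Q_\ell(1))/\NS(Y_1)_{\Q_\ell}=V_\ell\Br(Y_1)\subset V_\ell\Br\bigl(\Fb(Y_1)\bigr),
\]
where $V_\ell$ denotes the rational Tate module.

\emph{Step 2: A valuation whose residue field is not uniruled.} Let $w$ be the valuation of $\Kb(Y)$ defined by $Y_1$, and let $v$ be its restriction to $\Kb(X)$. If $\kappa$ is the residue field of $v$, then $\Fb(Y_1)$ is finite over $\kappa$. So $\kappa$ is the function field of a smooth projective surface $S$ over $\Fb$.

The value groups of $v$ and $w$ are divisible, so their inertia groups are pro-$p$. Therefore, the henselization of $\Kb(X)$ at $v$ has the same cohomology with coefficients in $\mu_{\ell^n}$ as $\kappa$, and likewise for $w$. It follows that $\xi$ defines an element $\xi_\kappa\in V_\ell\Br(\kappa)$, whose restriction to $\Fb(Y_1)$ is the image of $\xi_1$. Corestriction preserves unramified classes, so $\xi_\kappa$ is a non-zero element of $V_\ell\Br(S)$. Hence $\rho(S)<b_2(S)$. Since $\rho=b_2$ for any surface dominated by a ruled surface, $S$ is not uniruled.

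\emph{Step 3: Reduction of the generic fiber of the fibration.} The restriction of $v$ to $\Kb(\PP^1)$ is residually transcendental, so it is the Gauss valuation for a suitable coordinate on $\PP^1$. After enlarging $K$, we can assume that this coordinate and $Y_1$ are defined over $K$ and its residue field, respectively. Let $B=\PP^1_{\OO_K}$ be the corresponding model, and let $\eta\in B$ be the generic point of the special fiber. Let $\mathscr{E}$ be the minimal regular model over $\OO_{B,\eta}$ of the generic fiber of $X\to\PP^1_K$.

The restriction of $v$ to $K(X)$ is discrete, with the same uniformizer as $K$. Its residue field has transcendence degree $1$ over that of $\eta$, and generates $\kappa$ over $\Fb$. So it is defined either by a component of the special fiber of $\mathscr{E}$, or by the last exceptional curve in a sequence of blow-ups of $\mathscr{E}$ at closed points \cite[\S~8.3]{liu}. By Step 2, this curve cannot be geometrically a union of rational curves. That excludes exceptional curves. It also excludes a reducible special fiber, since each of its components would be a conic by the adjunction formula. The special fiber is therefore irreducible. It has a smooth rational point and arithmetic genus $1$, and it is not geometrically rational, so it is smooth. Thus $\mathscr{E}$ is an elliptic curve over $\OO_{B,\eta}$, and its special fiber defines $v$.

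\emph{Step 4: The model.} Together, $\mathscr{E}$ and the minimal Weierstrass model of $X$ define a Weierstrass curve over the complement of finitely many closed points of $B$. By (\ref{red:purity}), it extends to a Weierstrass curve $\mathscr{W}\to B$. The co-normal bundle of its zero section has degree $2$ on the generic fiber of $B$, and hence also on the special fiber. The surface $\mathscr{W}_{\Fb}$ is birational to $S$. If it failed to be minimal at some point of $\PP^1_{\Fb}$, its minimal Weierstrass model would have degree at most $1$, and $S$ would be ruled. So $\mathscr{W}_{\Fb}$ is minimal, and has only rational double points. By Artin's theorem on simultaneous resolution \cite{artin:res}, after a finite extension of $K$ there is a smooth proper algebraic space over $\OO_K$ whose fibers are the minimal resolutions of those of $\mathscr{W}$. Its generic fiber is $X$.
\end{proof}

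\section{Surfaces of finite height}\label{sec:finite}

\begin{lem}\label{fin:descent}
Let $\tau$ be an automorphism of an algebraically closed field $L$, and let $L_0\subset L$ be a sub-field that is fixed point-wise by a power of $\tau$. Let $X$ be a K3 surface over $L_0$ with an ample line bundle $H$, and let $\Phi$ be a $\tau$-semi-linear automorphism of $X_L$ that fixes the class of $H$.
\begin{enumerate}
\item There is an integer $n>0$ with $\Phi^n=1\times\tau^n$.
\item If $L=\Fb$ and $\tau$ is the Frobenius or its inverse, then $X_L$ has a model over $\F_p$ for which $\Phi=1\times\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\tau^r$ fixes $L_0$. The automorphisms $\Phi^{rj}\circ(1\times\tau^{rj})^{-1}$, for $j\geq1$, lie in the finite group $\Aut(X_L,H)$. Two of them must agree, and this gives (1). In (2), it follows that $\Phi$ induces an action of $\Gal(\F_{p^n}/\F_p)$ on $X_{\F_{p^n}}$. Galois descent is effective for projective varieties.
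\end{proof}

\subsection{}\label{fin:setup}
Let $Q$ be admissible of type $(m,h)$ with $m\leq10$, and let $T$ be a lattice given by (\ref{lattice:prp}). Suppose that $N$ is an even lattice of signature $(1,21-2m)$ with $q_N\simeq-q_T$. By (\ref{lattice:nikulin}), $N$ and $T$ are orthogonal complements in the K3 lattice.

Embed $E$ in $\C$ above the unique real place of $F$ at which the form on $T$ is positive. The corresponding eigenline in $T\otimes\C$ defines a Hodge structure on $T$, which has no Hodge classes and on which $E$ acts. By the surjectivity of the period map, there is a complex projective K3 surface $X$ with $\Pic(X)=N$ and with transcendental lattice $T(X)=T$. It has complex multiplication by $E$.

We will use the main theorem of complex multiplication, due to Rizov \cite[3.9.2]{rizov}, in the form given in \cite{valloni}: \emph{Let $\tau\in\Aut(\C/E)$, and let $s$ be a finite id\`ele of $E$ with Artin symbol $\tau\vert_{E^{\mathrm{ab}}}$. Then there is a Hodge isometry $\eta:T(X)_\Q\to T(X^\tau)_\Q$ such that the map $\tau_*$ induced by $\tau$ on \'etale cohomology restricts to $\eta\circ(s/\overline{s})$ on $\widehat{T}(X)_\Q$.} The normalization of the Artin symbol will play no role.

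Fix an isomorphism $\C\simeq\Qb$ that induces the place $\mathfrak{p}$ on $E$, and use it to view $X$ as a surface over $\Qb$. Choose a finite extension $K/E_{\mathfrak{p}}$ and a model $X_K$ over which all line bundles on $X$ are defined. The proof of the next lemma is of the kind used in \cite{valloni:def} to find fields of definition.

\begin{lem}\label{fin:frob}
There exist $\tau\in\Gal(\Qb/E_{\mathfrak{p}})$, inducing the Frobenius or its inverse on $\Fb$, and a $\tau$-semi-linear automorphism $\Phi$ of $X$, which acts trivially on $N$ and acts by $\gamma^{\pm1}$ on $T\otimes\Z_\ell$ for all $\ell\neq p$.
\end{lem}
\begin{proof}
Let $s$ be the id\`ele that is $\gamma$ at $\mathfrak{p}$ and $1$ elsewhere, and let $\tau\in\Gal(\Qb/E_{\mathfrak{p}})$ lift its Artin symbol. Since $\gamma$ is a uniformizer of $E_{\mathfrak{p}}$, and the residue field is $\F_p$, the action of $\tau$ on $\Fb$ is as stated. We have $s/\overline{s}=\gamma\varepsilon^{-1}$, and so
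\[
 \eta\circ\gamma=\tau_*\circ\varepsilon.
\]
Let $\psi:H^2(X,\Q(1))\to H^2(X^\tau,\Q(1))$ be the Hodge isometry given by $\eta\circ\gamma$ on $T_\Q$ and by $\tau_*$ on $N_\Q$. Its ad\`elic realization is $\tau_*\circ(\varepsilon\oplus1)$. By (\ref{lattice:prp})(1) and (\ref{lattice:nikulin})(3), it follows that $\psi$ is an isometry of integral cohomology groups. It also preserves ample classes. By the Torelli theorem, it is induced by an isomorphism between $X$ and $X^\tau$. The resulting semi-linear automorphism acts on \'etale cohomology by $(\varepsilon\oplus1)^{\pm1}$.
\end{proof}

\begin{prp}\label{fin:prp}
\mbox{}
\begin{enumerate}
\item If $N$ contains $U$, then $X_K$ has potentially good reduction.
\item Suppose that $X_K$ has potentially good reduction, and that $p^2$ does not divide the discriminant of $N$. Then there is a K3 surface $Z$ over $\F_p$ of height $h$ with $\Pic(Z)=\Pic(Z_{\Fb})\simeq N$.
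\end{enumerate}
\end{prp}
\begin{proof}
By (\ref{fin:descent}) and (\ref{fin:frob}), there is an $n>0$ such that $\tau^n$ lies in $\Gal(\Qb/K)$ and acts on $T\otimes\Q_\ell$ by $\gamma^{\pm n}$. The eigenvalues of both $\tau^n$ and $\tau^{-n}$ there are the conjugates of $\gamma^n$. They lie on the unit circle and are not algebraic integers. If $U\subset N$, then $X$ has an elliptic fibration with a section \cite[Prop.~2.1]{ito}, which we may assume to be defined over $K$. So (1) follows from (\ref{red:thm}).

For (2), let $X_0$ be the geometric special fiber of a smooth model. It is a K3 surface, and $N\subset\Pic(X_0)$. None of the eigenvalues above is a root of unity, so this inclusion has finite index. The index is prime to every $\ell\neq p$, because $N\otimes\Z_\ell$ is saturated in $H^2(X_0,\Z_\ell(1))$. It is prime to $p$, because its square divides the discriminant of $N$. Hence $\Pic(X_0)=N$.

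Effective classes specialize to effective classes, so $X$ and $X_0$ have the same effective $(-2)$-classes, and therefore the same ample cone. Thus any ample class $H$ on $X$ is relatively ample on the model. By the theorem of Matsusaka and Mumford \cite[Theorem 2]{mm}, an isomorphism between the generic fibers of smooth polarized families with non-ruled special fibers extends to the families. So $\Phi$ extends to the model, and induces a semi-linear automorphism of $X_0$ fixing $H$.

By (\ref{fin:descent})(2), we obtain a model $Z$ of $X_0$ over $\F_p$, whose Frobenius acts on $H^2(X_0,\Q_\ell(1))$ by $\gamma^{\pm1}\oplus1$. Since it is trivial on $N$, and $\Br(\F_p)=0$, we have $\Pic(Z)=N$. By (\ref{lattice:field}), exactly $h$ conjugates of $\gamma$ in $\Qb$ have negative valuation, and this valuation is $-1/h$. By \cite{katz-messing}, the part of the crystalline cohomology of $Z$ in degree $2$ with slopes less than $1$ has dimension $h$. This dimension is the height \cite{artin-mazur}.
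\end{proof}

\begin{thm}\label{fin:thm}
Let $h\geq1$, and let $\rho$ be even with $2\leq\rho\leq22-2h$. Then there is a K3 surface $Z$ over $\F_p$ of height $h$ such that $\Pic(Z)=\Pic(Z_{\Fb})$ has rank $\rho$ and contains $U$.
\end{thm}
\begin{proof}
Set $m=11-\rho/2$, so that $h\leq m\leq10$. Choose $Q$ by (\ref{poly:prp})(1) and $T$ by (\ref{lattice:prp}). Then $T^\vee/T$ is cyclic of square-free order. If $m=10$, it is trivial, and we take $N=U$. If $m\leq9$, we have
\[
 \sign(-q_T)\equiv2m-4\equiv-(20-2m)\pmod 8.
\]
As $20-2m\geq2$, (\ref{lattice:nikulin})(1) provides an even negative definite lattice $N'$ of rank $20-2m$ with $q_{N'}\simeq-q_T$, and we take $N=U\oplus N'$. In both cases, we conclude by (\ref{fin:prp}).
\end{proof}

\begin{rem}
For $\rho=2$, the Picard lattice is $U$, which contains a primitive ample class of every degree $2d\geq4$. So every stratum of finite height in the moduli stack of primitively polarized K3 surfaces of degree $2d\geq4$ has an $\F_p$-point.
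\end{rem}

\section{Quartic surfaces}\label{sec:quartic}

\subsection{}\label{quartic:lattice}
Let $N$ be the lattice with basis $e,r$, where $e^2=0$, $e\cdot r=3$ and $r^2=-2$. Its discriminant group is cyclic of order $9$. From $(ae+br)^2=2b(3a-b)$, we see that its only $(-2)$-vectors are $\pm r$, and that its only primitive isotropic vectors are $\pm e$ and $\pm(e+3r)$. The vector $H=e+r$ satisfies
\[
 H^2=4,\qquad H\cdot r=1,\qquad H\cdot e=3,\qquad H\cdot(e+3r)=6.
\]
Suppose that $N$ is the Picard lattice of a K3 surface over an algebraically closed field of characteristic different from $2$. After changing the identification by a sign and a reflection, we can assume that $H$ is ample. No isotropic class has degree $1$ or $2$, so $H$ is very ample by Saint-Donat's criterion \cite{saint-donat}.

\begin{thm}
For every $h\in\{1,\ldots,10,\infty\}$, there is a smooth quartic surface over $\F_p$ of height $h$.
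\end{thm}
\begin{proof}
For $p\leq7$, this is contained in \cite{ks,kty,bgp}. So let $p\geq11$.

Suppose that $h$ is finite. Choose $Q$ by (\ref{poly:prp})(2), and use the last assertion of (\ref{lattice:prp}) to choose $T$ with $q_T\simeq-q_N$, for $N$ as in (\ref{quartic:lattice}). A K3 surface with complex multiplication that carries a very ample class $H$ with $H^2+4<p$ has potentially good reduction at $p$; cf.~\cite[Theorems 1.1 and 6.3]{matsumoto} and \cite[Cor.~2.7]{ito}. This applies to the surface $X$ of (\ref{fin:setup}). So (\ref{fin:prp})(2) gives a K3 surface over $\F_p$ of height $h$, whose Picard lattice over both $\F_p$ and $\Fb$ is $N$. The class $H$ embeds it as a quartic in $\PP^3_{\F_p}$.

For $h=\infty$, we use a classical construction \cite{inose}. Choose a supersingular elliptic curve $C$ over $\F_p$, and write it as $v^2=f(s,1)$, where $f$ is a binary quartic form with distinct roots. The quartic $Z$ given by $f(x,y)=f(z,w)$ is smooth. Its quotient by the symplectic involution $(x,y,z,w)\mapsto(-x,-y,z,w)$ is birational to the surface $v^2=f(s,1)f(s',1)$, and so to the Kummer surface of $C\times C$. Therefore, the invariant part of the crystalline cohomology of $Z$ in degree $2$ is purely of slope $1$. The involution has order prime to $p$ and is trivial on $H^2(Z,\OO_Z)$, so it is trivial on the formal Brauer group, and hence on the part of slope less than $1$. This part must then vanish, and $Z$ has infinite height.
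\end{proof}

\section{Supersingular surfaces}\label{sec:ss}

In this section, $p$ is odd and $1\leq\sigma\leq10$.

\subsection{}\label{ss:ogus}
There is a unique even lattice $N$ of signature $(1,21)$ whose discriminant group $V=N^\vee/N$ is isomorphic to $\F_p^{2\sigma}$, and the induced $\F_p$-valued form on $V$ is non-split \cite{rs,ogus:ss}. Let $\varphi$ be the Frobenius of $V\otimes\Fb$. A sub-space $P\subset V\otimes\Fb$ is \defnword{strictly characteristic} if it is totally isotropic of dimension $\sigma$, if $\dim(P+\varphi P)=\sigma+1$, and if the sub-spaces $\varphi^iP$ span $V\otimes\Fb$.

A K3 surface $X$ over $\Fb$ with an isometry $\Pic(X)\simeq N$ has a \defnword{period}, which is a strictly characteristic sub-space $P$. The period of its Frobenius twist is $\varphi P$. We need Ogus's crystalline Torelli theorem, proved in \cite{ogus:torelli} for $p\geq5$ and extended to $p=3$ in \cite{bragg-lieblich}: \emph{Every strictly characteristic sub-space is a period, and an isometry between the Picard lattices of two such surfaces is induced by an isomorphism if it matches the periods and carries an ample class to an ample class.}

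\begin{lem}\label{ss:isometry}
There is an isometry $g$ of $N$ such that:
\begin{enumerate}
\item $g$ fixes a vector $H$ with $H^2>0$ that is not orthogonal to any $(-2)$-vector;
\item the characteristic polynomial $\chi$ of $g$ on $V$ is separable, and satisfies $\chi(0)=-1$ and $\chi(\pm1)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be the root lattice $A_{2\sigma-1}$ if $p\nmid\sigma$, and $A_1\oplus A_{2\sigma-2}$ if $p\mid\sigma$. Then $M^\vee/M$ is cyclic of order prime to $p$. We have $q_{M(p)}=q_1\oplus q_2$, where $q_1$ is a form on $p^{-1}M/M$ and $q_2$ is a form on $M^\vee/M$. Quadratic spaces over $\F_p$ are classified by dimension and discriminant, so there is a form $q_3$ on $\Z/p\Z$ with $q_1\oplus q_3\simeq q_N$. The form $-q_2\oplus q_3$ has cyclic underlying group, and its signature is
\[
 \sign q_N-\sign q_{M(p)}\equiv-20+(2\sigma-1)\pmod 8.
\]
By (\ref{lattice:nikulin})(1), it is the discriminant form of an even lattice $M'$ of signature $(1,22-2\sigma)$. Gluing $M(p)$ and $M'$ along $q_2$ gives a lattice with the signature and discriminant form of $N$. We identify it with $N$.

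A Coxeter element of $M$ acts trivially on $M^\vee/M$. So it extends to an isometry $g$ of $N$ that is the identity on $M'$. The characteristic polynomial of $g$ on $V$ is $x^{2\sigma}-1$ if $p\nmid\sigma$, and $(x+1)(x^{2\sigma-1}-1)$ otherwise. This gives (2). The orthogonal complement of $M'$ is $M(p)$, which contains no $(-2)$-vectors. As the hyperplanes orthogonal to $(-2)$-vectors are locally finite in the positive cone, we can find $H\in M'$ as in (1).
\end{proof}

\begin{lem}\label{ss:period}
For $g$ as above, there is a strictly characteristic sub-space $P$ with $\varphi P=gP$.
\end{lem}
\begin{proof}
Identify $V$ with $A=\F_p[x]/(\chi)$, in such a way that $g$ acts as $x$. Let $u\mapsto\overline{u}$ be the involution of $A$ with $\overline{x}=x^{-1}$. Then $A=\F_p\times\F_p\times A'$, where the first two factors are given by evaluation at $x=\pm1$, and where $A'$ is \'etale of degree $2$ over its invariant sub-algebra. In particular, an invariant unit of $A$ has the form $u\overline{u}$ as soon as its values at $\pm1$ are squares.

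Define a linear form $\theta$ on $A$ by $\theta(x^j)=0$ for $|j|<\sigma$, and $\theta(x^\sigma)=1$. Its kernel contains no non-zero ideal. Since $\chi(0)=-1$, we have $\theta(x^{-\sigma})=1$, and so $\theta(\overline{u})=\theta(u)$. It follows that the form on $V$ is $\theta(\lambda u\overline{v})$, for an invariant unit $\lambda$. For $\lambda=1$, this form would be split, because $1,x,\ldots,x^{\sigma-1}$ span a totally isotropic sub-space. The factor $\lambda$ multiplies the discriminant by $\Nm_{A/\F_p}(\lambda)$, which is $\lambda(1)\lambda(-1)$ up to a square. Since $V$ is non-split, $\lambda(1)\lambda(-1)$ is a non-square.

By Lang's theorem, there is a unit $v\in A\otimes\Fb$ with $\varphi(v)=xv$. Then $n=\lambda v\overline{v}$ is an invariant unit of $A$. We have $v(1)\in\F_p$, while $v(-1)^{p-1}=-1$, so that $v(-1)^2$ is a non-square in $\F_p$. Hence $n(1)n(-1)$ is a square, and $n/n(1)=u\overline{u}$ for some $u\in A^\times$. Replacing $v$ by $v/u$, we can assume that $n$ is a scalar.

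The pairing of $x^iv$ with $x^jv$ is now $n\theta(x^{i-j})$. So the span $P$ of $v,xv,\ldots,x^{\sigma-1}v$ is totally isotropic. It satisfies $\varphi P=xP$, and it is strictly characteristic because $v,xv,\ldots,x^{2\sigma-1}v$ is a basis of $V\otimes\Fb$.
\end{proof}

\begin{thm}
There is a supersingular K3 surface over $\F_p$ with Artin invariant $\sigma$.
\end{thm}
\begin{proof}
Choose $g$ and $H$ by (\ref{ss:isometry}) and $P$ by (\ref{ss:period}), and let $X$ be a K3 surface over $\Fb$ with period $P$. Reflections in $(-2)$-vectors act trivially on $V$, so they preserve $P$, as does $-1$. We can therefore choose the identification $\Pic(X)\simeq N$ so that $H$ is ample. By (\ref{ss:ogus}), $g$ is induced by an isomorphism between $X$ and its Frobenius twist. This is a Frobenius-semi-linear automorphism of $X$ that fixes $H$, and (\ref{fin:descent})(2) gives a model of $X$ over $\F_p$.
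\end{proof}

\end{document}
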